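\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand\B{\mathsf{B}}
\newcommand\I{\mathsf{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\imp{\multimap}
\newcommand\defn[1]{{\bf #1}}

\begin{document}

\title{Flows on planar terms and the cyclicity of the combinators $\B^n\B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakano conjectured in 2008 that if $X$ is built from the composition combinator $\B$ alone, then the sequence $X, XX, XXX,\dots$ is eventually periodic up to $\beta\eta$-conversion exactly when $X$ is one of the ``monomials'' $\B^n\B$.
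Periodicity had been established for $n\le 6$ by computer, the last case taking trillions of steps.
We prove it for every $n$.
In fact the factors need not be equal: the left-associated products of monomials of degree at most $n$ fall into finitely many $\beta\eta$-classes, and the number of classes is $2^{2^{\Theta(n)}}$.
The proof can be phrased in terms of Zeilberger's view of a linear typing as a flow on a 3-valent graph.
We equip each normal form with an integer-valued flow, and show by conservation across cuts that a term of record size must be preceded by two long periods of nearly constant size.
Beyond an explicit threshold, the first of these periods is incompatible with the second.
The other direction of the conjecture, which concerns non-monomials, remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The combinator $\B=\lambda f.\lambda x.\lambda y.f(xy)$ has been part of combinatory logic from the beginning \cite{CurryFeys}.
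Its applicative combinations, the \emph{$\B$-terms}, are very well behaved: they are linear and planar, and so have normal forms that are easy to compute.
It is therefore surprising that applying one of them repeatedly should lead to a difficult question.
Write $X_{(1)}=X$ and $X_{(t+1)}=X_{(t)}X$, and say that $X$ has the \emph{$\rho$-property} if this sequence contains two $\beta\eta$-convertible terms, so that it eventually runs around a cycle.
For instance, $\B_{(6)}=\B_{(10)}$.
Nakano \cite{Nakano2008} conjectured that \emph{a $\B$-term has the $\rho$-property if and only if it is convertible to $\B^n\B=\B(\B(\cdots(\B\B)\cdots))$ for some $n\ge0$.}

\begin{table}[b]
\begin{center}
\small
\begin{tabular}{c|r|r}
$n$ & {\bf first index on the cycle} & {\bf length of the cycle}\\
\hline\hline
0 & 6 & 4\\
1 & 32 & 20\\
2 & 258 & 36\\
3 & 4\,240 & 5\,796\\
4 & 191\,206 & 431\,453\\
5 & 766\,241\,307 & 234\,444\,571\\
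6 & 2\,641\,033\,883\,877 & 339\,020\,201\,163
\end{tabular}
\end{center}
\caption{The previously known cases of the $\rho$-property for $\B^n\B$ \cite{IN2018,IN2020}.}
\label{table:rho}
\end{table}

The conjecture was studied in depth by Ikebuchi and Nakano \cite{IN2018,IN2020}.
They showed that every $\B$-term is uniquely a composite of terms $\B^n\B$ with weakly decreasing exponents, and called such composites \emph{polynomials} and their factors \emph{monomials}.
This representation gave them a fast algorithm for application, with which they found the cycles in Table~\ref{table:rho}.
They also refuted the $\rho$-property for an infinite family of non-monomials, the simplest being $\B\circ\B$.
As far as we know, whether $\B^n\B$ has the $\rho$-property has remained open for every $n\ge7$.

Here we answer that question positively for all $n$ (Theorem~\ref{thm:rho}).
The table offers no pattern from which to guess the cycles, and we do not locate them.
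Instead we bound the size of the normal forms.
The bound is uniform enough to survive a change of monomial at every step, which yields a stronger finiteness theorem (Theorem~\ref{thm:finite}), and in that generality it has the right order of growth (Proposition~\ref{prop:lower}).
We prove nothing new about the ``only if'' direction of the conjecture.

Our tool can be described in the language of Zeilberger \cite{Z2018}, who observed that typing a linear lambda term amounts to constructing a flow on its 3-valent graph, with the local conditions at vertices lifting to a global condition across the boundary.
In that language, our flows are valued in $\Z$.
A normal $\B$-term is determined by the net flow across a chain of cuts, and applying it to a monomial changes these numbers in a simple way: it lowers by one all those beyond a certain point.
The discrepancy between an earlier and a later flow therefore \emph{counts} reduction events, and this gives control over the past of any unusually large term.

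Section~\ref{sec:flows} introduces the flow and describes its evolution, Section~\ref{sec:records} bounds the size of records, and Section~\ref{sec:finite} draws the consequences.
Proofs are collected in Appendix~\ref{sec:proofs}, and Appendix~\ref{sec:example} works through the orbit of $\B$.

\section{$\B$-terms and their flows}
\label{sec:flows}

\subsection{Background: monomials and forests}

Equality of lambda terms always means $\beta\eta$-convertibility, and application associates to the left.
We write $\I=\lambda f.f$, and define the \defn{monomial of degree $n$} by $M_0=\B$ and $M_{n+1}=\B M_n$.
Thus $M_n=\B^n\B$.

A \defn{tree} is a term $x\,U_1\cdots U_a$ with $a\ge0$, where $x$ is a variable (the \emph{head}) and the \emph{arguments} $U_i$ are trees.
We call $a$ the \defn{arity} of this occurrence of $x$.

\begin{definition}
A \defn{forest} is an infinite sequence of trees $(A_0,A_1,\dots)$, all but finitely many of them variables, whose variables read from left to right are $x_0,x_1,x_2,\dots$, each occurring once.
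Its \defn{forest term} is
$$\lambda f.\lambda x_0\cdots\lambda x_{k-1}.\ f\,A_0\cdots A_{l-1},$$
where $l$ is any index such that $A_l,A_{l+1},\dots$ are variables, and $A_l=x_k$.
\end{definition}
\noindent
The choice of $l$ is immaterial up to $\eta$, and distinct forests have distinct normal forms.
The forest $(x_0,x_1,\dots)$ corresponds to $\I$.
The following description is essentially that of \cite{IN2020}.

\begin{proposition}\label{prop:forest}
Every $\B$-term is equal to a forest term.
If $P$ has forest $(A_0,A_1,\dots)$ and $i\ge1$, then the forest of $P M_{i-1}$ is obtained, up to renumbering of variables, by two operations:
\begin{enumerate}
\item \emph{graft} $A_{i+1}$ onto $A_i$, that is, replace these two trees by the single tree $A_iA_{i+1}$;
\item replace $A_0$ by the list of its arguments, discarding its head.
\end{enumerate}
\end{proposition}

\subsection{The arity flow}

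In the terminology of \cite{Z2018}, the group $\Z$ is an \emph{imploid} with implication $a\imp b=b-a$.
A $\Z$-valued flow on an applicative term assigns an integer ``type'' to each subterm, in such a way that at each application the function has type $a\imp b$, where $a$ is the type of the argument and $b$ that of the result.
This is Kirchhoff's law, and its global consequence is that the type of a term is the sum of the types of its variables.

\begin{definition}
Given a forest, let $a(j)$ be the arity of $x_j$.
Its \defn{arity flow} gives $x_j$ the type
$$\underbrace{1\imp\cdots\imp1}_{a(j)}\imp1\ =\ 1-a(j),$$
so that every tree of the forest, and every argument within it, has type $1$.
The \defn{weight} of the forest (or of its term) is $\sum_j a(j)$.
\end{definition}
\noindent
The numbers $a(j)$ are the multiplicities of the monomials in the polynomial of \cite{IN2020}, although we will not need this.
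We are interested in the net flow along the first $m$ variables.
As a function of $m$ it is the classical {\L}ukasiewicz path of the forest (cf.~\cite[\S5.3]{Stanley}), and it tells us where each tree begins.

\begin{lemma}\label{lemma:cut}
The head of $A_i$ is $x_m$, where $m$ is least such that $\sum_{j<m}(1-a(j))=i$.
Moreover, a forest is determined by its arities.
\end{lemma}

\begin{example}
In the forest $(x_0(x_1x_2)x_3,\ x_4,\ \dots)$, which has weight $3$, the variables have types $-1,0,1,1,1,\dots$.
The partial sums for $m=0,1,2,\dots$ are $0,-1,-1,0,1,\dots$.
They first reach $1$ at $m=4$, and indeed the head of $A_1$ is $x_4$.
\end{example}

\subsection{Transport of flows along a run}

Fix $n\ge0$, and put $q=n+1$.

\begin{definition}
A \defn{run} of degree at most $n$ is a sequence of forest terms $P_0,P_1,\dots$ such that $P_{t+1}=P_t\,M_{q_t-1}$ for some integers $1\le q_t\le q$.
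\end{definition}
\noindent
To compare the flows at different times, we do not renumber variables along a run.
The forest of $P_t$ is thus written in the variables $x_t,x_{t+1},\dots$, and step $t$ discards $x_t$.

\begin{notation}
Let $a_t(j)$ be the arity of $x_j$ in $P_t$ (for $j\ge t$), and let $N_t$ be the weight of $P_t$.
Choose $r\ge1$ such that $a_0(j)=0$ for all $j\ge r$.
For $m\ge t$, the \defn{cut flow} is
\begin{equation}\tag{cut}\label{eq:cut}
\phi_t(m)\ =\ N_t+\sum_{t\le j<m}(1-a_t(j))\ =\ (m-t)+\sum_{j\ge m}a_t(j).
\end{equation}
In particular $\phi_t(t)=N_t$.
The \defn{target} of step $t$ is $y_t=N_t+q_t$, and its \defn{site} $m_t$ is the least $m\ge t$ such that $\phi_t(m)=y_t$.
We write $[C]$ for $1$ if the condition $C$ holds and $0$ otherwise.
\end{notation}

\begin{proposition}\label{prop:transport}
Every run has the following properties.
\begin{enumerate}
\item $t<m_t\le t+y_t$. Also $\phi_t(m)<y_t$ for $t\le m<m_t$, so that $m_t$ is the least $m\ge t$ with $\phi_t(m)\ge y_t$.
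\item For $j,m>t$, we have $a_{t+1}(j)=a_t(j)+[j=m_t]$ and $\phi_{t+1}(m)=\phi_t(m)-[m_t<m]$.
\item $N_{t+1}\le N_t+1$.
\item For all $s\le u$,
\begin{equation}\tag{conservation}\label{eq:cons}
\phi_s(u)-N_u\ =\ \#\{\,t \mid s\le t<u,\ m_t<u\,\}.
\end{equation}
\end{enumerate}
\end{proposition}
\noindent
Parts (1) and (2) recast the application algorithm of Ikebuchi and Nakano in terms of flows.
Part (4) says that $\phi_s(u)$ is a forecast, made at time $s$, of the weight at time $u$.
The forecast is too high by exactly the number of intervening grafts that land before $u$.

\section{Record weights are bounded}
\label{sec:records}

Throughout this section we consider one run of degree at most $n$.

\subsection{High weights have a flat past}

\begin{definition}
A time $t$ \defn{passes} $u$ if $t<u\le m_t$.
For $u\ge1$, the earliest time that passes $u$ is denoted $u'$.
\end{definition}
\noindent
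Note that $u'$ exists, since $u-1$ always passes $u$.
By Proposition~\ref{prop:transport}(2), once the initial arities have been discarded, all of the weight comes from passing times:
\begin{equation}\tag{weight}\label{eq:weight}
N_u=\#\{\,t\mid t\text{ passes }u\,\}\qquad(u\ge r).
\end{equation}
So the interval from $u'$ to $u$ is long when $N_u$ is large.
If $N_u$ is also close to the largest weight seen so far, conservation leaves little room for the weight to vary in this interval.

\begin{lemma}\label{lemma:flat}
Let $u\ge1$ and $\delta\ge0$.
Suppose that $N_t\le H$ for all $t\le u$, and that $N_u\ge H-\delta$. Then:
\begin{enumerate}
\item every time $t$ that passes $u$ satisfies $H-\delta\le y_t\le H+q$ and $N_t\ge H-\delta-q$;
\item at most $\delta+q$ of the times $u'\le t<u$ fail to pass $u$;
\item $N_t\ge H-2\delta-2q$ for all $u'\le t\le u$.
\end{enumerate}
\end{lemma}

\subsection{Two flat intervals cannot both be long}

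Suppose that a record weight is attained at time $T$.
Lemma~\ref{lemma:flat} applies at $T$, and then again at $T'$, giving two consecutive flat intervals.
Almost all of the grafts made during the earlier interval land in the later one.
We show that too many of them then land in positions that force the weight to dip.
The mechanism is that a step which returns to an earlier target, or goes below it for the first time, cannot graft any further to the right.

\begin{lemma}\label{lemma:monotone}
Suppose that $s<t<m_s$, that $y_t\le y_s$, and that $y_k\ge y_s$ for all $s<k<t$.
Then $m_t\le m_s$.
\end{lemma}
\noindent
Call an entry of a finite sequence a \defn{low} if it is less than or equal to every earlier entry.
(The first entry is a low.)
Lemma~\ref{lemma:monotone} and conservation will bound the number of lows among the targets, starting from any point.
An Erd\H{o}s--Szekeres style recursion converts this into a bound on length.

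\begin{lemma}\label{lemma:lows}
If a finite sequence of integers takes at most $w$ distinct values, and each of its suffixes has at most $K$ lows, then its length is at most $\binom{K+w}{w}-1$.
\end{lemma}

\begin{theorem}\label{thm:record}
Let
$$C_n=(2q+1)\binom{5q+2}{2q+1}\ \le\ 2^{6n+9}.$$
If $T\ge1$ satisfies $N_t\le N_T$ for all $t\le T$, and $T'\ge r$, then $N_T\le C_n$.
\end{theorem}

\begin{corollary}\label{cor:bounded}
$N_t\le\max(C_n,\ N_0+r+q)$ for all $t$.
\end{corollary}

\section{Finiteness and cycles}
\label{sec:finite}

\subsection{Products of monomials}

A bound on weights also bounds the distance to each site, and so confines a run to finitely many forests.
Let $\mathcal L_n$ be the set of $\beta\eta$-classes of left-associated products $X_1X_2\cdots X_t$, where $t\ge1$ and each $X_i$ is a monomial of degree at most $n$.

\begin{theorem}\label{thm:finite}
Every member of $\mathcal L_n$ has weight at most $C_n$, and $|\mathcal L_n|\le2^{2^{6n+11}}$.
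\end{theorem}
\noindent
Taking all of the factors equal gives the result we were after.
The choice of initial term turns out not to matter.

\begin{theorem}\label{thm:rho}
For every $n\ge0$, the combinator $X=\B^n\B$ has the $\rho$-property: there are $i<j\le2^{2^{6n+11}}+1$ such that $X_{(i)}=X_{(j)}$.
More generally, for every $\B$-term $P$ the sequence $P,\ PX,\ PXX,\dots$ is eventually periodic.
For fixed $n$ only finitely many cycles arise in this way, and every term on them has weight at most $C_n$.
\end{theorem}

\subsection{The order of growth is optimal}

When we may choose the degree at each step, one tree can be assembled while another is being discarded.
This can be kept up for as long as both are shallow, which is enough to match Theorem~\ref{thm:finite} up to the constant in the exponent.

\begin{proposition}\label{prop:lower}
Let $n\ge1$ and $h=\lfloor(n+1)/2\rfloor$.
Then $\mathcal L_n$ contains a term of weight $2^{h+1}-2$, and $|\mathcal L_n|\ge2^{2^{h-1}}$.
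\end{proposition}
\noindent
Hence the largest weight in $\mathcal L_n$ is $2^{\Theta(n)}$, and $|\mathcal L_n|=2^{2^{\Theta(n)}}$.

\begin{remark}
Table~\ref{table:rho} suggests that the orbit of a single monomial is much smaller than our bound.
By Proposition~\ref{prop:lower}, a proof of this would have to use the fact that the degree stays fixed.
As for non-monomials, a factor of weight $k$ performs $k$ grafts for each variable that it discards.
For $k\ge2$ the argument of Section~\ref{sec:records} fails, as it must, since the orbit of $\B\circ\B$ is infinite \cite{IN2018}.
We do not know how to show that the orbit of every non-monomial is infinite, which is what remains of Nakano's conjecture.
\end{remark}

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection*{Section 2}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
The forest of $\B$ is $(x_0x_1,x_2,x_3,\dots)$.
Suppose that $P$ and $Q$ have forests $(A_i)$ and $(D_i)$.
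After sufficient $\eta$-expansion,
$$PQ\ =\ \lambda x_0.\lambda x_1\cdots.\ Q\,A_0A_1\cdots\ =\ \lambda x_0.\lambda x_1\cdots.\ A_0\,(D_0\sigma)\,(D_1\sigma)\cdots,$$
where $\sigma$ simultaneously substitutes $A_{j+1}$ for each $x_j$.
The right-hand side is $\beta$-normal, has head $x_0$, and contains the other variables once each and in order.
It is therefore a forest term, with $x_0$ in the role of $f$.
Its forest consists of the arguments of $A_0$, followed by $D_0\sigma,D_1\sigma,\dots$.
This proves the first claim by induction on $\B$-terms.

Since $\B Q=\lambda f.\lambda y.Q(fy)$, the forest of $\B Q$ is that of $Q$ with one new variable placed in front.
So the forest of $M_{i-1}$ is $(x_0,\dots,x_{i-2},\ x_{i-1}x_i,\ x_{i+1},\dots)$.
Taking $Q=M_{i-1}$ above gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cut}]
In a tree $x\,U_1\cdots U_a$ the types of the variables sum to $1$, by Kirchhoff's law.
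We claim that every proper initial segment of the variables has sum at most $0$.
A nonempty one consists of $x$, the variables of $U_1,\dots,U_k$ for some $k<a$, and a proper initial segment of the variables of $U_{k+1}$.
By induction its sum is at most $(1-a)+k\le0$.

It follows that the partial sums of the forest first reach $i$ just after the variables of $A_0,\dots,A_{i-1}$ have been read.
In particular, the arities determine how the variables are divided among the trees.
Deleting the head of a tree leaves a list of smaller trees, to which the same reasoning applies, so the arities determine the forest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
\begin{enumerate}
\item By \eqref{eq:cut}, the function $\phi_t$ starts at $\phi_t(t)=N_t<y_t$, increases by at most one at each step, and satisfies $\phi_t(t+y_t)\ge y_t$.
\item By Lemma~\ref{lemma:cut}, $x_{m_t}$ is the head of the tree with index $q_t$ in the forest of $P_t$.
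By Proposition~\ref{prop:forest}, step $t$ gives this variable one more argument, and changes the arity of no other surviving variable.
The second expression in \eqref{eq:cut} then gives $\phi_{t+1}(m)-\phi_t(m)=-1+[m_t\ge m]$.
\item $N_{t+1}=\phi_{t+1}(t+1)\le\phi_t(t+1)\le N_t+1$.
\item Sum the formula of (2), with $m=u$, over $s\le t<u$, and use $\phi_u(u)=N_u$. \qedhere
\end{enumerate}
\end{proof}

\subsection*{Section 3}

\begin{proof}[Proof of Lemma~\ref{lemma:flat}]
If $t$ passes $u$, then $\phi_t(u)\le y_t$ by Proposition~\ref{prop:transport}(1), and $N_u\le\phi_t(u)$ by \eqref{eq:cons}. Hence
$$H-\delta\ \le\ N_u\ \le\ \phi_t(u)\ \le\ y_t\ \le\ N_t+q\ \le\ H+q,$$
which gives (1).
Taking $t=u'$, we obtain $\phi_{u'}(u)-N_u\le\delta+q$, and this is (2) by \eqref{eq:cons}.

For (3), the case $t=u$ is clear.
Otherwise let $k\ge t$ be the first time that passes $u$, which exists because $u-1$ does.
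Then $k-t\le\delta+q$ by (2).
Proposition~\ref{prop:transport}(3) and part (1) give $N_t\ge N_k-(k-t)\ge H-2\delta-2q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:monotone}]
We show by induction on $k=s,\dots,t$ that $\phi_k(m)=\phi_s(m)$ for all $k\le m\le m_s$.
Suppose this holds for some $k<t$.
For $k\le m<m_s$ we then have $\phi_k(m)<y_s\le y_k$, so that $m_k\ge m_s$.
By Proposition~\ref{prop:transport}(2), step $k$ does not change the cut flow at any $m\le m_s$, which completes the induction.

At $k=t$ we obtain $\phi_t(m_s)=y_s\ge y_t$.
Hence $m_t\le m_s$ by Proposition~\ref{prop:transport}(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:lows}]
We use induction on $K+w$.
There is nothing to prove for the empty sequence, and a nonempty one has $K,w\ge1$.
Split it at the last occurrence of its least value.
The part after that entry takes at most $w-1$ values, and its suffixes have at most $K$ lows.
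Every suffix of the part before that entry has at most $K-1$ lows, since extending it to a suffix of the whole sequence makes the chosen entry an additional low.
The total length is therefore at most
$$\left(\binom{K-1+w}{w}-1\right)+1+\left(\binom{K+w-1}{w-1}-1\right)=\binom{K+w}{w}-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:record}]
Put $H=N_T$ and $u=T'$, so that $u\ge r\ge1$.
Lemma~\ref{lemma:flat}, applied at $T$ with $\delta=0$, gives
\begin{equation}\label{eq:later}
N_u\ge H-q\qquad\text{and}\qquad N_v\ge H-2q\quad\text{for all }u\le v\le T.
\end{equation}
We can therefore apply the lemma again at $u$, with $\delta=q$.

By \eqref{eq:weight}, at least $H-q$ times pass $u$.
They all lie in $[u',u)$, and at most $2q$ times in that interval fail to pass $u$.
So the times that pass $u$ form at most $2q+1$ blocks of consecutive integers.
For each such time $t$ we have
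\begin{equation}\label{eq:earlier}
H-q\le y_t\le H+q\qquad\text{and}\qquad u\le m_t<T.
\end{equation}
The last inequality holds because $t<u=T'$, so that $t$ does not pass $T$.

Fix a block and a time $s$ in it.
Let $s=s_1<s_2<\dots<s_K$ be the times of the lows of the sequence of targets from $s$ to the end of the block.
For consecutive lows we have $s_{i+1}<u\le m_{s_i}$ and $y_{s_{i+1}}\le y_{s_i}$, while $y_k>y_{s_i}$ whenever $s_i<k<s_{i+1}$.
Lemma~\ref{lemma:monotone} thus gives
$$m_s=m_{s_1}\ge m_{s_2}\ge\dots\ge m_{s_K}.$$
Let $v=m_s+1$.
By \eqref{eq:earlier} we have $u<v\le T$.
Each of the $K$ times $s_i$ lies in $[s,v)$ and has its site before $v$.
Also $\phi_s(v)\le\phi_s(m_s)+1=y_s+1$.
Combining \eqref{eq:cons} with \eqref{eq:later} and \eqref{eq:earlier},
$$K\ \le\ \phi_s(v)-N_v\ \le\ (H+q+1)-(H-2q)\ =\ 3q+1.$$

The targets in a block take at most $2q+1$ values, so by Lemma~\ref{lemma:lows} each block has length at most $\binom{5q+2}{2q+1}-1$.
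Hence
$$H-q\ \le\ (2q+1)\left(\binom{5q+2}{2q+1}-1\right),$$
and $H\le C_n$.
Finally, $C_n\le2^{q+1}\cdot2^{5q+2}=2^{6n+9}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Given $t$, choose $T\le t$ maximizing the weight on $[0,t]$.
It suffices to bound $N_T$, and we may assume $T\ge1$.
If $T'\ge r$, apply Theorem~\ref{thm:record}.
Otherwise Lemma~\ref{lemma:flat}(1) with $\delta=0$, together with Proposition~\ref{prop:transport}(3), gives $N_T\le N_{T'}+q\le N_0+r+q$.
\end{proof}

\subsection*{Section 4}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
First consider any run whose weights are bounded by $H$, and any time $t\ge r$.
If $a_t(j)\ne0$, then $j=m_s$ for some $s<t$, so that $j\le s+y_s<t+H+q$.
By Lemma~\ref{lemma:cut}, $P_t$ is determined by the $H+q$ numbers $a_t(t),\dots,a_t(t+H+q-1)$, whose sum is at most $H$.
Hence all such terms $P_t$, over all such runs, belong to a fixed set of size at most
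\begin{equation}\label{eq:count}
\binom{2H+q}{H}\le2^{2H+q}.
\end{equation}

Every member of $\mathcal L_n$ occurs at a time $t\ge1$ in some run with $P_0=\I$.
For such a run we have $N_0=0$ and may take $r=1$.
Corollary~\ref{cor:bounded} then allows $H=C_n$, and $2C_n+q\le2^{6n+11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
All of the terms $X_{(t)}$ belong to $\mathcal L_n$, so the first claim follows from Theorem~\ref{thm:finite}.
For a general $\B$-term $P$, the sequence $P,PX,PXX,\dots$ is a run by Proposition~\ref{prop:forest}.
Its weights are bounded by Corollary~\ref{cor:bounded}, so it takes finitely many values by \eqref{eq:count}.
Since each term determines the next, it is eventually periodic.

Now start a run at a term on one of these cycles.
This run is periodic, so its maximum weight is attained at arbitrarily large times $T$.
Choosing $T>\max_{t<r}m_t$ ensures that $T'\ge r$, and Theorem~\ref{thm:record} bounds the maximum by $C_n$.
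Every term of the cycle occurs at some time $t\ge r$, and so lies in the finite set counted by \eqref{eq:count} with $H=C_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Call a tree \emph{small} if all of its arities are at most $2$ and its height is at most $h$, where a variable has height $0$.
We show that for every small tree $G$, some run from $\I$ reaches the forest consisting of $G$ followed by variables.
The proof is by induction on the number $L$ of variables of $G$, the case $L=1$ being $\I$ itself.

For $L>1$, let $F$ be a small tree with $L-1$ variables, obtained for example by deleting a leaf of $G$.
Start from the forest consisting of $F$ followed by variables.
We will perform $L-1$ steps, during which the forest is divided into a \emph{left part}, made of the surviving variables of $F$, and a \emph{right part}.
All grafts will take place in the right part.

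Before each of these steps, the left part consists of the subtree of $F$ headed by the next variable to be discarded, followed by the later siblings of that subtree and of its ancestors.
As $F$ is small, the number $\ell$ of trees in the left part satisfies $1\le\ell\le h+1$.

The tree $G$ can be assembled from a row of variables by $L-1$ grafts, each onto a tree at some position $0\le k\le h-1$ in the row.
Indeed, to assemble a tree at position $k$, we assemble each of its arguments in turn at position $k+1$ and graft it onto position $k$.
At each step, carry out the next of these grafts in the right part by choosing $q_t=\ell+k$.
This is allowed, since $1\le\ell+k\le2h\le q$.
After $L-1$ steps the left part has disappeared and the first tree is $G$, completing the induction.

The complete binary tree of height $h$ is small and has weight $2^{h+1}-2$.
Giving each leaf of the complete binary tree of height $h-1$ either one or two variables as arguments produces $2^{2^{h-1}}$ distinct small trees.
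None of them is a single variable, so each is reached by a nonempty product and yields a member of $\mathcal L_n$.
\end{proof}

\section{An example: the orbit of $\B$}
\label{sec:example}

Take $n=0$ and $P_0=\I$, so that $q=1$ and $P_t=\B_{(t)}$ for $t\ge1$.
We list each forest up to its last nontrivial tree.

\begin{center}
\begin{tabular}{r|l|l|c|c|c}
$t$ & forest & $\phi_t(t),\dots,\phi_t(m_t)$ & $N_t$ & $y_t$ & $m_t$\\
\hline\hline
0 & & $0,1$ & 0 & 1 & 1\\
1 & $x_1x_2$ & $1,1,2$ & 1 & 2 & 3\\
2 & $x_2,\ x_3x_4$ & $1,2$ & 1 & 2 & 3\\
3 & $x_3x_4x_5$ & $2,1,2,3$ & 2 & 3 & 6\\
4 & $x_4,\ x_5,\ x_6x_7$ & $1,2$ & 1 & 2 & 5\\
5 & $x_5(x_6x_7)$ & $2,2,2,3$ & 2 & 3 & 8\\
6 & $x_6x_7,\ x_8x_9$ & $2,2,3$ & 2 & 3 & 8\\
7 & $x_7,\ x_8x_9x_{10}$ & $2,3$ & 2 & 3 & 8\\
8 & $x_8x_9x_{10}x_{11}$ & $3,1,2,3,4$ & 3 & 4 & 12\\
9 & $x_9,\ x_{10},\ x_{11},\ x_{12}x_{13}$ & $1,2$ & 1 & 2 & 10\\
10 & $x_{10}x_{11},\ x_{12}x_{13}$ & $2,2,3$ & 2 & 3 & 12
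\end{tabular}
\end{center}

\noindent
Rows $6$ and $10$ agree up to renumbering, which is the equation $\B_{(6)}=\B_{(10)}$.

A record occurs at $T=8$.
The times passing $8$ are $5$, $6$ and $7$, so $T'=5$, and the times passing $5$ are $3$ and $4$.
Both $y_3=3$ and $y_4=2$ are lows of that block, and $m_4\le m_3$ as Lemma~\ref{lemma:monotone} predicts.
These two grafts account for the difference between the forecast $\phi_3(7)=4$ and the actual weight $N_7=2$.

The same mechanism is visible one interval later.
The constant weight at times $5$, $6$ and $7$ sends three grafts to the same site $x_8$, and when that variable is discarded the weight falls from $3$ to $1$.

\end{document}
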